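\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\def\f{\varphi}
\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On integral representations of HNN-extensions\\ with abelian base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Metaftsis, Raptis and Varsos that
$\Z$-linearity and residual finiteness are equivalent for HNN-extensions with finitely
generated abelian base and proper associated subgroups.
\end{abstract}

\section{Introduction}

A group is {\it $\Z$-linear} if it is isomorphic to a subgroup of $\GL_n(\Z)$ for some $n$.
Reduction modulo large integers shows that such a group is residually finite. The converse
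fails in general, but it holds within certain families. One of these consists of the
HNN-extensions
\[ G=\langle t,K\mid tat^{-1}=\f(a),\ a\in A\rangle, \]
where $K$ is a finitely generated abelian group, possibly with torsion, and $\f:A\to B$ is an
isomorphism between proper subgroups of $K$. This is the main result of Metaftsis, Raptis and
Varsos \cite[Corollary 3.5]{mrv}.

Their proof starts from two theorems of Andreadakis, Raptis and Varsos, a criterion for
residual finiteness \cite{arv} and a theorem on extending $\f$ to an automorphism \cite{arv2}.
It continues with an algorithm that produces an automorphism of finite order and with a
Reidemeister--Schreier computation, and it ends by invoking the $\Z$-linearity of right-angled
Artin groups and of polycyclic groups. Tsipa \cite[Section 4]{tsipa} found a gap in the step
that leads to a right-angled Artin group, and repaired it by means of an embedding lemma for
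stars of free abelian groups. We know of no other proof.

In this note we prove the same theorem (Corollary \ref{main}) without any of these results.
Residual finiteness forces the domains of the iterates of $\f$ to stabilize. Given this, one
computation with polynomials yields two actions of $G$ in which $K$ acts by translations. One
is faithful on $K$. We let the other act on a lattice of quadratic functions, and compose the
stable letter with a reflection of that lattice. The resulting representation detects every
element outside $K$.

Apart from the structure of finitely generated abelian groups, we use only Britton's lemma and
the Cayley--Hamilton theorem, both stated below. The last section contains some consequences
and records the ideas taken from earlier work.

\section{On the iterates of an isomorphism between subgroups of an abelian group}

Throughout, $K$ is a finitely generated abelian group, $\f:A\to B$ is an isomorphism between
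subgroups of $K$, and $G$ is the corresponding HNN-extension. A word
\[ k_0t^{\varepsilon_1}k_1\cdots t^{\varepsilon_r}k_r\qquad (k_j\in K,\ \varepsilon_j=\pm1) \]
is {\it reduced} if it has no subword $tk_jt^{-1}$ with $k_j\in A$ and no subword $t^{-1}k_jt$
with $k_j\in B$. Every element of $G$ is represented by a reduced word. The group $K$ embeds in
$G$, and Britton's lemma says that a reduced word with $r\ge1$ is non-trivial in $G$
(see \cite[Section IV.2]{ls}).

Let $A_n$ be the domain of $\f^n$. Thus $A_0=K$, $A_1=A$ and
\[ A_{n+1}=\{a\in A_n\mid \f^n(a)\in A\},\qquad \f(A_{n+1})=A_n\cap B. \]
We call $\f$ {\it stable} if $\f(A_m)=A_m$ for some $m\ge2$. In that case we write $H=A_m$.
Notice that $H\le A\cap B$ and that $A_n=H$ for all $n\ge m$.

\begin{proposition}\label{stable}
If $A$ and $B$ are proper subgroups of $K$ and $G$ is residually finite, then $\f$ is stable.
\end{proposition}

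\begin{proof}
Choose $u\in K\setminus A$ and $v\in K\setminus B$. An element $k\in K$ commutes with
$t^{-1}vt$ if and only if $k\in A$. Indeed, for $k\in A$ the element $tkt^{-1}$ lies in $K$ and
so commutes with $v$, while for $k\notin A$ the word $kt^{-1}vtk^{-1}t^{-1}v^{-1}t$ is reduced.
In the same way, $k$ commutes with $tut^{-1}$ if and only if $k\in B$.

Take $l$ such that $A_l$ and $A_{l+1}$ have the same rank. Then $A_{l+1}$ and
$\f(A_{l+1})=A_l\cap B$ have finite index in $A_l$. By the first paragraph they are the
centralizers in $A_l$ of
\[ g_1=t^{-l-1}vt^{l+1}\qquad\text{and}\qquad g_2=tut^{-1} \]
respectively. Hence the commutators $ag_ia^{-1}g_i^{-1}$, with $a\in A_l$ and $i=1,2$, take
only finitely many values. Let $N$ be a normal subgroup of finite index in $G$ that contains
none of the non-trivial values, and put $M=N\cap A_l$. For $a\in M$ both commutators lie in
$N$, so both are trivial. Therefore
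\[ M=N\cap A_{l+1}=N\cap tA_{l+1}t^{-1}, \]
and since $N$ is normal, $\f(M)=M$.

It follows that every $A_n$ contains $M$. As $A_l/M$ is finite, $A_m=A_{m+1}$ for some
$m\ge l+2$. Then $\f$ maps $A_m$ into itself and induces an injective, hence surjective,
endomorphism of the finite group $A_m/M$. So $\f(A_m)=A_m$.
\end{proof}

We next force $\f$ to be the restriction of an endomorphism that satisfies a prescribed
polynomial. Here we write $K$ additively. Let $K[x]$ be the $\Z[x]$-module of polynomials with
coefficients in $K$, and let
\[ p=x^n+\lambda_{n-1}x^{n-1}+\dots+\lambda_0\in\Z[x],\qquad n\ge1. \]
Define $X_p$ to be the quotient of $K[x]$ by the submodule generated by the elements $pk$,
$k\in K$, and $\f(a)-xa$, $a\in A$. We write $k\mapsto\bar k$ for the natural map $K\to X_p$.
Since $p$ is monic, $X_p$ is a finitely generated abelian group. If $\lambda_0=\pm1$, then $x$
is a unit modulo $p$ and acts invertibly on $X_p$.

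Suppose that $\bar k=0$. Then
\[ k=pb+\f(f)-xf\qquad\text{for some } b\in K[x],\ f\in A[x], \]
where $\f$ is applied to each coefficient. Dividing $f$ by $p$ and absorbing the contribution
of the quotient into $b$, we may assume that $f=a_0+a_1x+\dots+a_{n-1}x^{n-1}$ with
$a_i\in A$. Now $pb$ has degree at most $n$, so $b\in K$. Put $a_{-1}=k$. Comparing
coefficients gives
\[ a_{n-1}=b,\qquad a_{i-1}=\f(a_i)+\lambda_ib\quad(0\le i<n), \]
which is Horner's rule for evaluating $p(\f)$ at $b$. More precisely, for $j=0,\dots,n$ we have
\[ b\in A_j\qquad\text{and}\qquad
a_{n-1-j}=\f^j(b)+\lambda_{n-1}\f^{j-1}(b)+\dots+\lambda_{n-j}b. \]
This is clear for $j=0$. If it holds for some $j<n$, then $b,\dots,\f^{j-1}(b)$ and $a_{n-1-j}$
lie in $A$, and hence so does $\f^j(b)$. Thus $b\in A_{j+1}$, and applying $\f$ term by term in
the recursion gives the formula for $j+1$. For $j=n$ it reads $k=p(\f)(b)$. We summarize the
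discussion as follows.

\begin{proposition}\label{module}
Let $p\in\Z[x]$ be monic of degree $n\ge1$, with $p(0)=\pm1$. Then $x$ acts as an automorphism
of the finitely generated abelian group $X_p$, with $x\bar a=\overline{\f(a)}$ for all
$a\in A$, and the kernel of $K\to X_p$ is contained in $p(\f)(A_n)$. \qed
\end{proposition}

\section{Integral representations of HNN-extensions}

By an {\it integral representation} we mean a homomorphism to $\GL(L)$, where $L$ is a free
abelian group of finite rank.

\begin{theorem}\label{outside}
If $\f$ is stable, then $G$ has an integral representation whose kernel is contained in $K$.
\end{theorem}

\begin{proof}
We first construct an action of $G$ on a set. Let $H=A_m$, $m\ge2$, be as in the definition of
stability, and let $X=X_p$ with $p=x^m-1$. Denote by $\bar A$ and $\bar B=x\bar A$ the images
of $A$ and $B$ in $X$. Put $\Omega=(X/\bar A)\times(\Z/m\Z)$ and define
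\[ k(y,i)=(y+x^{-i}\bar k,\ i)\quad(k\in K),\qquad t(y,i)=(y,\ i+1). \]
This is an action of $G$, because for $a\in A$ we have
$tat^{-1}(y,i)=(y+x^{1-i}\bar a,\,i)=\f(a)(y,i)$.

Let $\omega=(0,0)$. An element $k\in K$ fixes $\omega$ if and only if $\bar k\in\bar A$, and it
fixes $t\omega$ if and only if $\bar k\in\bar B$. By Proposition \ref{module} the kernel of
$K\to X$ lies in $H\le A\cap B$, so these conditions say that $k\in A$ and $k\in B$
respectively. Also, $kt$ and $t^{-1}k$ change the second coordinate. Hence each of the
following elements moves $\omega$:
\begin{equation}\label{move}
k\ \ (k\in K\setminus A),\qquad t^{-1}kt\ \ (k\in K\setminus B),\qquad
kt,\ t^{-1}k\ \ (k\in K).
\end{equation}

We now pass to functions on $\Omega$. Write $X/\bar A=\Z^d\times F$ with $F$ finite and
$d\ge0$. Then $\Omega$ is a disjoint union of finitely many copies of $\Z^d$, which we call
sheets, and $\omega$ is the origin of its sheet. Each element of $G$ carries each sheet onto a
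sheet by a translation. Let $L$ be the group of functions $\Omega\to\Z$ that are given on each
sheet by a polynomial of degree at most $2$ with integer coefficients. It is free abelian of
finite rank, and $G$ acts on it by $(gf)(\eta)=f(g^{-1}\eta)$. Define $c\in L$ to be
$4(z_1^2+\dots+z_d^2)-2$ on the sheet of $\omega$, and $2$ on all other sheets. Then
\[ c(\omega)=-2,\qquad c(\eta)\ge2\quad\text{for all }\eta\ne\omega. \]
Consider the linear map
\[ s:L\to L,\qquad sf=f+f(\omega)c. \]
We have $(sf)(\omega)=-f(\omega)$, and so $s^2=1$. The group $A$ fixes the sheet of $\omega$
pointwise, so it fixes both $\omega$ and $c$, and therefore commutes with $s$. Consequently
\[ \rho(k)=k\quad(k\in K),\qquad \rho(t)=ts \]
defines a homomorphism $\rho:G\to\GL(L)$. Here and below, an element of $G$ written without
$\rho$ acts on $L$ in the original way.

Let $w\in G\setminus K$. Write $w$ as a reduced word, and replace $t$ by $ts$ and $t^{-1}$ by
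$st^{-1}$. This gives
\[ \rho(w)=g_0\,s\,g_1\,s\cdots g_{r-1}\,s\,g_r,\qquad r\ge1,\quad g_j\in G, \]
where each of $g_1,\dots,g_{r-1}$ is in the list (\ref{move}). We apply this product to the
constant function $\one$. Put
\[ P=\{f\in L\mid 0<-f(\omega)<f(\eta)\ \text{ for all }\eta\ne\omega\}. \]
The function $sg_r\one=\one+c$ equals $-1$ at $\omega$ and is at least $3$ elsewhere, so it
lies in $P$.

We claim that $sgP\subseteq P$ whenever $g\in G$ moves $\omega$. Indeed, let $f\in P$ and put
$\mu=(gf)(\omega)=f(g^{-1}\omega)$. Then $\mu>-f(\omega)>0$. So all values of $f$, and hence
all values of $gf$, are greater than $-\mu$. It follows that
\[ (sgf)(\omega)=-\mu,\qquad (sgf)(\eta)\ge(gf)(\eta)+2\mu>\mu\quad(\eta\ne\omega), \]
as claimed.

Thus $\rho(w)\one\in g_0P$. Every function in $g_0P$ takes a negative value, so
$\rho(w)\ne1$.
\end{proof}

\begin{proposition}\label{inside}
If $\f$ is stable, then $G$ has an integral representation which is faithful on $K$.
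\end{proposition}

\begin{proof}
Again let $H=A_m$. By the Cayley--Hamilton theorem, every endomorphism of a finitely generated
abelian group satisfies a monic polynomial over $\Z$ (see \cite[Proposition 2.4]{am}). So there
are monic $q_1,q_2\in\Z[x]$ such that $q_1(\f)$ and $q_2(\f^{-1})$ vanish on $H$. With
$\nu=\deg q_2$, the polynomial
\[ p=x^{m+\nu}q_1(x)+x^{\nu}q_2(x^{-1}) \]
is monic of degree at least $m$ and has constant term $1$, and $p(\f)$ vanishes on $H$. By
Proposition \ref{module}, $K$ embeds in $X=X_p$, and $G$ acts on $X$ by
\[ k\cdot y=y+\bar k\quad(k\in K),\qquad t\cdot y=xy. \]

Let $T$ be the torsion subgroup of $X$ and let $e=|T|$. The action descends to an affine action
on $X/T\cong\Z^d$, which is given by matrices in $\GL_{d+1}(\Z)$. It also descends to the
finite set $X/eX$, where it is given by permutation matrices. If $k\in K$ acts trivially on
both, then $\bar k\in T\cap eX=0$. So the direct sum of these two representations is faithful
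on $K$.
\end{proof}

\begin{corollary}\label{main}
Let $\f:A\to B$ be an isomorphism between proper subgroups of a finitely generated abelian
group $K$. For $G=\langle t,K\mid tat^{-1}=\f(a),\ a\in A\rangle$ the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is $\Z$-linear.
\item[(ii)] $G$ is residually finite.
\item[(iii)] $\f$ is stable.
\end{enumerate}
\end{corollary}

\begin{proof}
An integer matrix other than the identity remains so modulo every large integer, so (i) implies
(ii). By Proposition \ref{stable}, (ii) implies (iii). If (iii) holds, the direct sum of the
representations of Theorem \ref{outside} and Proposition \ref{inside} is faithful.
\end{proof}

\section{Some concluding remarks}

\begin{remark}
Properness of $A$ and $B$ was used only in Proposition \ref{stable}, so (iii) implies (i)
without it. This covers the case $A=B=K$. If exactly one of $A$, $B$ is equal to $K$, then $G$
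is residually finite but not $\Z$-linear (see \cite[Section 4]{mrv}). So the hypothesis cannot
be dropped from Corollary \ref{main}.
\end{remark}

\begin{remark}
Let $A$ and $B$ be proper, and let $C\le A$ satisfy $\f(C)=C$. Then $C$ is normal in $G$, and
$G/C$ is an HNN-extension of $K/C$ with proper associated subgroups $A/C$ and $B/C$. The
iterates of the induced isomorphism have domains $A_n/C$, so it is stable exactly when $\f$ is.
Hence $G$ is $\Z$-linear if and only if $G/C$ is. Taking for $C$ the core of $K$ in $G$, we
recover \cite[Theorem 3.4]{mrv}.
\end{remark}

\begin{remark}
Several ideas above come from earlier work. The use of one representation for the base group
and another for the rest is taken from the proof of \cite[Theorem 3.4]{mrv}. Multiplying the
stable letter by an element that centralizes $A$ is the device of \cite[Theorem 3.1]{mrv} and
of \cite{tsipa}. There this element is a new abstract generator, and the linearity of the
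enlarged group remains to be proved, whereas our $s$ is an integer matrix from the start.

The conclusion of Proposition \ref{stable} is a form of the necessary condition of \cite{arv}.
Its proof is an instance of the principle that separable commensurated subgroups of finitely
generated groups are virtually normal (see \cite{ckrw}). That $\f$ extends to an automorphism
of a finitely generated abelian group containing $K$, as it does in Proposition \ref{inside},
is due to \cite{arv2}. For finite abelian $p$-groups, Aschenbrenner and Friedl
\cite[Sections 2 and 5]{af} combine the stabilization of the subgroups $A_n$ with an
abelianized chain of copies of $K$, a close relative of our $X_{x^m-1}$.

The argument with the set $P$ is modelled on Tits' proof that the reflection representation of
a Coxeter group is faithful \cite[Chapter V, \S4]{bourbaki}. Detecting an edge group by a
matrix coefficient also underlies the combination theorems of Douba and Tsouvalas \cite{dt} and
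of Wu and Ye \cite{wy}. In \cite{wy} faithfulness is obtained by adjoining indeterminates. Here
it comes from the inequality $c(\eta)\ge2$, which allows us to stay over $\Z$.
\end{remark}

\end{document}
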